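\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathbb G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}

\title{The Motivic Cohomology of Split Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the motivic cohomology of every split reductive group, over every field and with
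arbitrary coefficients, together with its products and reduced power operations. The computation
applies to a class of torus bundles over flag varieties that also contains the Stiefel varieties.
It rests on comparisons with a Koszul complex and with the manifold of real points. For arbitrary
torus bundles over flag varieties the Koszul description can fail. Over $\Q$ it holds for all of
them additively if and only if $2$ is inverted, and multiplicatively if and only if $6$ is inverted.
\end{abstract}

\section{Introduction}

Theorems \ref{t:split}, \ref{t:ring} and \ref{t:ops} determine the additive structure, the ring
structure and the reduced power operations of the motivic cohomology of a split reductive group $G$.
The field is arbitrary and no prime is inverted. These theorems extend the main results of Williams
\cite{Wil} on the Stiefel varieties $W(n,m)$ of $n\times m$ matrices of rank $m$; the ring for
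$\GL_n$ is due to Pushin \cite{Pus}. There the cohomology is generated by classes $\rho_i$ of
bidegree $(2i-1,i)$, subject to $\rho_i^2=\{-1\}\rho_{2i-1}$. For a general group there is torsion,
and all cyclic coefficient groups must be treated together. Once this is done, the cohomology is
generated by the Chow ring and the classes $x$ of bidegree $(2d-1,d)$, $d\ge1$. The only relation
needed outside those bidegrees is
\[ x^2=\beta(\tau\, Sq^{2d-2}x). \]
The generators, relations and operations are expressed through two classical objects: the Chow
ring of the flag variety and the mod $2$ cohomology of the Lie group $G(\R)$.

Biglari \cite{Big} computed the motive of $G$ with rational coefficients. Primozic \cite{Pri}
computed its mod $p$ cohomology in characteristic $p$ when $p$ is not a torsion prime, and Yagita
\cite{Yag} studied simply connected groups one prime at a time. Gant \cite{Gan} and Peng \cite{Pen}
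gave geometric and Milnor--Witt decompositions for $\GL_n$ and $W(n,m)$. In topology, Kac \cite{Kac}
showed that a Koszul complex computes the mod $p$ cohomology of a compact Lie group, and Duan and
Zhao \cite{DZ} found the integral ring in the simply connected case. We know of no earlier
computation of the integral motivic cohomology ring of a general $G$ at its torsion primes.

We use the same Koszul complex as Kac. In the spirit of Browder \cite{Bro}, we show that each page
of its Bockstein spectral sequence is generated in degrees $0$ and $1$. Classes in these degrees lift
to motivic cohomology for reasons of connectivity, and this splits the integral motive. The lifts
are ambiguous only by multiples of $\{-1\}$, which the real points detect. The argument applies to
all torus bundles over flag varieties that satisfy a complete intersection condition. We say that
these are of Stiefel type.

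One would like to drop that condition. The theorems of Cartan, Gugenheim--May, Munkholm \cite{Mun}
and Franz \cite{Fra} on homogeneous spaces suggest that the splitting should always exist, and should
be multiplicative once $2$ is inverted. Both expectations are false. Theorem \ref{t:general} shows
that all such bundles split exactly when $\{-1\}$ vanishes with the given coefficients. It also shows
that over $\Q$ they all split multiplicatively exactly when $6$ is inverted. The obstruction at $3$
is the $3$-torsion of $H^{1,2}(\Q;\Z)=\Z/24$. For bundles not of Stiefel type we do not compute the
cohomology ring when these obstructions are present.

\section{Preliminaries}

Let $k$ be a field or $\Z$, and $R$ a commutative ring. Schemes are defined over $\Z$, and a
subscript $k$ denotes base change. We use Spitzweck's motivic cohomology spectrum \cite{Spi}. It is
stable under base change, agrees with Voevodsky's over fields, and has an $E_\infty$ periodization.
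Thus for smooth $X$,
\[ C(X)=\bigoplus_{q\ge0}R\Gamma(X,\Z(q))[2q],\qquad \pi_jC(X)=\bigoplus_qH^{2q-j,q}(X;\Z), \]
is a graded $E_\infty$-algebra over $\Z$. We call $q$ the \emph{weight} and $j$ the \emph{degree}, so
that the part of degree $0$ is the Chow ring. Tensor products of complexes are derived, and $M/n$
means $M\otimes\Z/n$, where $n=0$ is allowed. For chain computations we represent
$E_\infty$-algebras by torsion-free algebras over the Barratt--Eccles operad \cite{BF}. These are
differential graded algebras with $\cup_i$-products.

Put $A_k=C(\operatorname{Spec}k)$, $A=A_\Z$ and $\M_R=\pi_*(A_k\otimes R)$. The part of $A_k$ of weight
$q$ is $q$-connective. It is $\Z$ for $q=0$ and $k^\times[1]$ for $q=1$. Also $H^{2,2}(\Z;\Z)=\Z/2$.
Projection to weight $0$ is an algebra map $A_k\to\Z$. We write $\beta$ for an integral Bockstein or
any reduction of one, and $\tau$ for the nonzero class in $H^{0,1}(\Z;\Z/2)$, so that
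$\beta\tau=\{-1\}$.

A \emph{torus bundle} will mean a torsor $X\to Y$ under $T=\G_m^l$, where $Y=G/P$ is a flag variety
of a split reductive group. We do not distinguish $X$ from an iterated affine-space bundle over it.
In this sense $G$ is a torus bundle over $G/B$, and $W(n,m)$ is one over a partial flag variety.
Let $D=CH^*(Y)$ and $S=CH^*(BT)=\Z[t_1,\dots,t_l]$. The \emph{Koszul complex} of $X$ is
\[ K=D\otimes\Lambda(u_1,\dots,u_l),\qquad du_i=t_i, \]
with $u_i$ of degree $1$ and weight $1$. It is a complex of free abelian groups of finite total rank.

\begin{prop}\label{p:basic}
There are equivalences of $E_\infty$-algebras $C(X_k)\simeq C(X)\otimes_AA_k$ and
$C(X)\otimes_A\Z\simeq K$. The resulting map $\eps:C(X_k)\otimes R\to K\otimes R$ is bijective on
$\pi_0$ and surjective on $\pi_1$. Any section of $\eps$ in the derived category of graded
$R$-modules induces an equivalence $K\otimes A_k\otimes R\simeq C(X_k)\otimes R$.
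\end{prop}
\begin{proof}
By the Bruhat decomposition, $C(Y_k)$ is a free $A_k$-module on classes of degree $0$. So is
$C(BT_k)$. The Gysin sequences of the $l$ line bundles give
\[ C(X_k)\simeq C(Y_k)\otimes_{C(BT_k)}A_k. \]
This proves the first claim, and shows that $C(X_k)$ is connective. After applying
$-\otimes_{A_k}\Z$, the three algebras on the right are concentrated in degree $0$. They are therefore
the ordinary rings $D$, $S$ and $\Z$, and $D\otimes_S\Z\simeq K$. The fibre of $\eps$ is
$1$-connective because that of $A_k\to\Z$ is. Finally, the cofibre of the map induced by a section
is killed by $-\otimes_{A_k}\Z$. It has no lowest nonzero weight, so it is zero.
\end{proof}

If a section exists we say that $X_k$ \emph{splits over $R$}. It splits \emph{multiplicatively} if
the section can be chosen to preserve products up to homotopy. We write $CH^*(X)=H_0(K)$.

\begin{dfn}
A torus bundle $X$ is \emph{of Stiefel type} if, for every prime $p$ and every $r\ge1$, the
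quotient of $CH^*(X)$ by $p$ and by its $p^{r-1}$-torsion is a complete intersection.
\end{dfn}

\begin{prop}\label{p:groups}
Split reductive groups and the varieties $W(n,m)$ are of Stiefel type.
\end{prop}
\begin{proof}
The Chow ring of $W(n,m)$ is $\Z$. For a group, proposition \ref{p:basic} gives
$CH^*(G\times G)=CH^*(G)\otimes CH^*(G)$, so $CH^*(G)$ is a Hopf algebra. Dividing by $p$ and by
$p^{r-1}$-torsion commutes with tensor products of finitely generated abelian groups, as one checks
on cyclic groups. The rings in question are thus finite connected commutative graded Hopf algebras
over $\F_p$. By Borel's theorem they are truncated polynomial algebras.
\end{proof}

\begin{lemma}\label{l:ci}
The ring $D/p$ is a complete intersection for every $p$. Moreover $D$ is the quotient of a graded
polynomial ring over $\Z$ by a homogeneous regular sequence.
\end{lemma}
\begin{proof}
The target of a flat local map is a complete intersection if and only if its source and its closed
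fibre are \cite{Avr}. Kac \cite{Kac} shows that $CH^*(G/B)/p$ is free over the image of the
characteristic map, and that the kernel of that map is generated by a regular sequence. The fibre
is $CH^*(G)/p$, so $CH^*(G/B)/p$ is a complete intersection by proposition \ref{p:groups}. It is
free over $D/p$, which is therefore one too.

Write $D=\Z[y_1,\dots,y_n]/I$ with the $y_i$ of positive weight. As $D$ is free of finite rank over
$\Z$, the group $I/(y_1,\dots,y_n)I$ has dimension $n$ modulo every prime, and has rank at least $n$.
So it is free of rank $n$. Homogeneous lifts of a basis generate $I$, which has height $n$, and so
form a regular sequence.
\end{proof}

\section{The Additive Structure}

\begin{lemma}\label{l:koszul}
Let $O$ be a connected graded complete intersection over a field, and let $a_1,\dots,a_m$ be
homogeneous of positive weight. Suppose that $O/(a)$ is a complete intersection. Then the Koszul
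homology $H_1(a;O)$ is free over $O/(a)$, and $H_*(a;O)$ is its exterior algebra.
\end{lemma}
\begin{proof}
Write $O=P/(f)$ with $P$ polynomial and $f$ a regular sequence, and lift $a$ to $P$. Then
$H_*(a;O)=H_*(f,a;P)$ as algebras. Some subsequence of $(f,a)$ generates the ideal minimally, and it
is regular by hypothesis. A change of basis of the Koszul complex makes the remaining terms zero.
\end{proof}

Fix a prime $p$, and let $E^r$ be the pages of the Bockstein spectral sequence of $K$. Thus
$E^1=H_*(K/p)$, and for large $r$ we have $E^r=E^\infty=(H_*(K)/\text{torsion})/p$.

\begin{prop}\label{p:pages}
If $X$ is of Stiefel type and $1\le r\le\infty$, then $E^r_1$ is free over $E^r_0$, and $E^r$ is its
exterior algebra.
\end{prop}
\begin{proof}
The rings $E^r_0$ are those in the definition of Stiefel type. For $r=1$, apply lemma
\ref{l:koszul} to $D/p$ and the $t_i$. Suppose the claim holds for $r$. The differential on $E^r$ is
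a derivation of degree $-1$, so $E^r$ is a Koszul complex over $E^r_0$. Its zeroth homology is
$E^{r+1}_0$, and the lemma applies again.
\end{proof}

We need a language for handling all coefficients at once. Let $\mathcal F$ be the homotopy category
of perfect complexes of abelian groups. A \emph{system} is an additive functor $N$ from $\mathcal F$
to weight-graded abelian groups. Its elements of degree $j$ are those of the groups
$N_j(n)=N(\Z/n[-j])$, $n\ge0$. Every object of $\mathcal F$ is a sum of shifted cyclic groups. So a
system amounts to the groups $N_j(n)$ together with the \emph{coefficient operations}: Bocksteins and
the maps induced by homomorphisms of cyclic groups.

A \emph{ring system} has in addition a unit and natural, associative and commutative products
$N(F)\otimes N(F')\to N(F\otimes F')$. Each $N_*(n)$ is then a graded-commutative ring. Ring systems
are defined by operations and equations, so they can be presented by generators and relations.

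A graded complex $M$ gives a system $\ul M(F)=\pi_0(M\otimes F)$, and an $E_\infty$-algebra gives a
ring system. The ring system $\ul{C(X_k)}$ determines the ring $H^{*,*}(X_k;R)$ for every $R$, since
$R$ is the union of its finitely generated subgroups. In each weight $\ul K$ is representable. Hence
$\ul K$ is projective, and maps $\ul K\to\ul M$ are the same as homotopy classes of maps $K\to M$.

\begin{prop}\label{p:presK}
Let $X$ be of Stiefel type. The ring system $\ul K$ is generated by its elements of degree at most
$1$. It is defined by the relations that hold in degree at most $1$, together with $x^2=0$ for all
$n$ and all $x\in H_1(K/n)$.
\end{prop}
\begin{proof}
Let $\cU$ be the ring system with this presentation. The map $\phi:\cU\to\ul K$ is bijective in
degrees at most $1$. The generators are obtained by sums and coefficient operations from $1$ and
finitely many classes of positive weight. So the values of $\cU$ are finitely generated in each
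weight.

For a system $N$ and a prime $p$, let $E^rN$ be the quotient of $N_*(p^r)$ by the images of all
coefficient operations from $N_*(p^{r-1})$. Let $E^\infty N$ be the quotient of $N_*(0)/p$ by the
images of all Bocksteins. These functors are right exact. They take ring systems to rings, because
$\Z/p^{r-1}\otimes\Z/p^r$ is a sum of shifts of $\Z/p^{r-1}$. Reduction modulo $p$ identifies
$E^r\ul K$ with $E^r$, as one sees by decomposing $K$ into shifted cyclic groups.

Suppose $N$ has finitely generated values in each weight, and $E^rN=0$ for all $p$ and all
$r\le\infty$. Then $N_*(p^r)=0$ by induction on $r$, so $N_*(0)/p=0$ for all $p$, and $N=0$. By
proposition \ref{p:pages} this applies to the cokernel of $\phi$. So $\phi$ is surjective, and
therefore split. To treat the kernel in the same way, it is enough to show that each $E^r\phi$ is
injective.

The map $E^r\phi$ is bijective in degrees at most $1$, since $\phi$ is bijective there and is
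surjective. Elements of degree $1$ in $E^r\cU$ have square zero. By proposition \ref{p:pages}, it
remains to show that the ring $E^r\cU$ is generated in degrees at most $1$.

Call a product of generators in one ring $\cU_*(n)$, with $n$ zero or a prime power, a monomial. We
claim that monomials generate $\cU$ as a system. It suffices to consider the external product of
monomials $\mu\in\cU_*(m)$ and $\mu'\in\cU_*(n)$ with $m\mid n$. If $n=0$ it is a monomial. Otherwise
multiplication and $1\otimes\beta$ give an isomorphism $\Z/m\otimes\Z/n\cong\Z/m\oplus\Z/m[1]$. The
two components of the product are $\mu\mu'$ and $\pm\mu\,\beta\mu'$, reduced modulo $m$. By the
Leibniz rule they are sums of monomials, which proves the claim.

Now consider a coefficient operation from $\cU_*(n)$ to $\cU_*(p^r)$. If $p^r\nmid n$, it factors
through $\cU_*(p^{r-1})$. If $p^r\mid n$, it is a multiple of the reduction map or of the reduced
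Bockstein, and so takes monomials to sums of monomials. Thus monomials span $E^r\cU$. They also span
$E^\infty\cU$, where only $n=0$ contributes.
\end{proof}

\begin{theorem}\label{t:split}
Let $X$ be of Stiefel type, for example a split reductive group. Then $X_k$ splits over every $R$.
Explicitly, write $K\simeq\bigoplus_\alpha\Z/n_\alpha[j_\alpha]$, with $n_\alpha\ge0$ and with the
summand $\alpha$ in weight $q_\alpha$. Then
\[ H^{i,q}(X_k;R)\cong\bigoplus_\alpha
   H^{i-2q_\alpha+j_\alpha,\;q-q_\alpha}(k;R\otimes^L\Z/n_\alpha). \]
\end{theorem}
\begin{proof}
The map of ring systems $\eps:\ul{C(X)}\to\ul K$ is surjective in degrees at most $1$, by proposition
\ref{p:basic}. It is therefore surjective, by proposition \ref{p:presK}. Since $\ul K$ is projective,
there is a section $K\to C(X)$. Now apply proposition \ref{p:basic}.
\end{proof}

\section{The Comparison Map: $H^{*,*}(X;\F_2)\to H^*(X(\R);\F_2)$}

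In this section $X$ is of Stiefel type. Taking real points is a symmetric monoidal functor $\Phi$
from motivic spectra over $\R$ to spectra. By \cite{Bac} it is the localization that inverts the
class of $-1$. For the mod $2$ motivic cohomology spectrum $H$, this gives
$\pi_j\Phi H=\operatorname{colim}_nH^{n-j,n}(\R;\F_2)$. So $\Phi H$ is connective with $\pi_0=\F_2$.
Truncation defines a multiplicative map
\[ \re:H^{i,q}(-;\F_2)\longrightarrow H^{i-q}(-(\R);\F_2) \]
that commutes with coboundaries. It takes $\{-1\}$ to $1$, $\tau$ to $0$, and first Chern classes to
first Stiefel--Whitney classes.

\begin{lemma}\label{l:re}
The map $\re$ takes a homogeneous basis of $H^{*,*}(X_\R;\F_2)$ over $\M_{\F_2}$ to a basis of
$H^*(X(\R);\F_2)$, and likewise for $Y$. Moreover $\re\circ Sq^{2i}=Sq^i\circ\re$.
\end{lemma}
\begin{proof}
The $H$-module $H\wedge X_+$ is finitely built from Tate twists of $H$. So a basis gives an
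equivalence between it and a sum of bigraded suspensions of $H$. Apply
$\Phi(-)\otimes_{\Phi H}\F_2$. The argument for $Y$ is the same.

The last claim is known in an equivariant form \cite{BGL}. To prove it, note that $\re$ induces a
ring map of dual Steenrod algebras that is compatible with the coactions. On the generators
$u\in H^{1,1}(B\mu_2)$ and $v\in H^{2,1}(B\mu_2)$, the coaction is $u+\sum\tau_iv^{2^i}$ and
$v+\sum\xi_iv^{2^i}$ respectively \cite{Voe}. The real points of $B\mu_2$ are two copies of
$\R P^\infty$. The class $\re(u)$ has degree $0$, and $\re(v)$ generates $H^1$ of each copy. Hence
$\tau_i\mapsto0$ and $\xi_i\mapsto\xi_i$. Now compare coefficients of $\xi_1^i$.
\end{proof}

In particular $D/2\cong H^*(Y(\R);\F_2)$. Our generators will come from the groups
\[ \Gamma(n)=\pi_1(C(X)/n)=\bigoplus_dH^{2d-1,d}(X;\Z/n), \]
formed over $\Z$. Let $C(Y,X)$ be the fibre of $C(Y)\to C(X)$, and $\delta$ the coboundary. The line
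bundles defining $X$ are trivialized on $X$, so they have relative Chern classes
$\hat t_i\in H^{2,1}(Y,X)$. The module $C(Y,X)$ is connective, so its $\pi_0$ is unchanged by
$-\otimes_A\Z$. It is therefore $K_1/dK_2$, and with a suitable sign for $\delta$ the class $\hat t_i$
corresponds to $u_i$. Thus, for $x\in\Gamma(n)$ and $\alpha_i\in D/n$,
\begin{equation}\label{e:delta}
 \delta x=\sum\alpha_i\hat t_i\quad\Longleftrightarrow\quad\eps x=\Bigl[\sum\alpha_iu_i\Bigr].
\end{equation}
Define a graded subspace of $H^*(X(\R);\F_2)$ by
\[ V=\Bigl\{v:\ \delta v=\sum\re(\alpha_i)\re(\hat t_i)\text{ for some }\alpha_i\in D/2\Bigr\}. \]
It depends only on the topological bundle $X(\R)\to Y(\R)$.

\begin{prop}\label{p:gamma}
The map $\re$ is an isomorphism $\Gamma(2)\cong V$, under which $\eps(v)=[\sum\alpha_iu_i]$. In
general,
\[ \Gamma(n)=\begin{cases}H_1(K/n)&\text{for $n$ odd,}\\
   H_1(K/n)\times_{H_1(K/2)}V&\text{for $n$ even, including $n=0$.}\end{cases} \]
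\end{prop}
\begin{proof}
Theorem \ref{t:split} gives exact sequences
\[ 0\to CH^*(X)/(2,n)\xrightarrow{\{-1\}}\Gamma(n)\xrightarrow{\ \eps\ }H_1(K/n)\to0. \]
These reduce the second claim to the first. Choose a basis of $H_*(K/2)$ and lift it by the
splitting. Then $\Gamma(2)$ has a basis consisting of the lifts of degree $1$, and $\{-1\}$ times the
lifts of degree $0$. So $\re$ is injective on $\Gamma(2)$ by lemma \ref{l:re}. Its image lies in $V$
by \eqref{e:delta}.

Given $v\in V$, exactness shows that $\sum\alpha_it_i=0$ in $D/2$. So some $x\in\Gamma(2)$ has
$\delta x=\sum\alpha_i\hat t_i$. Then $v-\re(x)$ comes from $Y(\R)$, and equals $\re(y)$ for a Chow
class $y$. Hence $v=\re(x+\{-1\}y)$, and $\eps(x+\{-1\}y)=[\sum\alpha_iu_i]$.
\end{proof}

For $n$ even and $x\in\Gamma(n)$, write $\bar x$ for the reduction of $x$ modulo $2$.

\begin{prop}\label{p:square}
Let $n$ be even and $x\in\Gamma(n)$. There is a unique $x'\in\Gamma(2)$ with
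$\re(x')=\re(\bar x)^2$, and $x^2=\beta(\tau x')$ in $H^{*,*}(X;\Z/n)$.
\end{prop}
\begin{proof}
Represent $x$ by a chain with $dx=ny$. Then
\[ d(x\cup_1x)=\pm2x^2+n(\pm y\cup_1x\pm x\cup_1y). \]
Modulo $2$, the term in parentheses is the boundary of $y\cup_2x$. So $x^2$ is the reduction modulo
$n$ of the integral $2$-torsion class $\xi=\beta(\bar x\cup_1\bar x)\in\pi_2C(X)$. As $K$ is strictly
commutative, $\eps\xi=0$.

By theorem \ref{t:split}, the kernel of $\eps$ on $\pi_2C(X)$ is $H_1(K/2)\oplus CH^*(X)/2$. The two
terms come from the parts of $A$ of weights $1$ and $2$. In weight $q$ this kernel therefore has the
same finite order as $\Gamma(2)$ in weight $q-1$. The map $x'\mapsto\beta(\tau x')$ sends $\Gamma(2)$
into the kernel, and after reduction modulo $2$ we have
\[ \re\beta(\tau x')=\re(\{-1\}x'+\tau\beta x')=\re(x'). \]
So this map is injective, and hence bijective. It follows that $\xi=\beta(\tau x')$, where
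$\re(x')=\re(\bar\xi)=\re(\bar x)^2$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{t:ring}
Let $X$ be of Stiefel type, for example a split reductive group, and let $k$ be a field or $\Z$. As a
ring system over the motivic cohomology of $k$, the motivic cohomology of $X_k$ is generated by the
groups $CH^*(X)/n$ and $\Gamma(n)$, $n\ge0$. The following is a complete set of relations:
\begin{enumerate}
\item the relations of degree at most $1$ that hold over $\Z$;
\item $x^2=\beta(\tau x')$ for $n$ even and $x\in\Gamma(n)$, where $\re(x')=\re(\bar x)^2$.
\end{enumerate}
\end{theorem}

The relations of the first kind are known from proposition \ref{p:gamma}. An expression of degree at
most $1$ is evaluated by computing its image in $K$ and the image of its mod $2$ reduction on
$X(\R)$. For the latter, Bocksteins of products are expanded by the Leibniz rule.

\begin{proof}
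Let $\cU$ be the ring system over $\ul{A_k}$ with this presentation. Proposition \ref{p:square} gives
a map $\phi:\cU\to\ul{C(X_k)}$. Let $\bar\cU$ be the quotient of $\cU$ by the scalars of positive
weight. It does not depend on $k$.

For $k=\Z$ the map $\phi$ is bijective in degrees at most $1$. In those degrees the kernel of $\eps$
consists of multiples of $\{-1\}$. Hence $\bar\cU\to\ul K$ is bijective in degrees at most $1$. The
ring system $\bar\cU$ is generated in those degrees, and its elements of degree $1$ have square zero.
For even $n$ this is the second relation, and for odd $n$ it is graded commutativity. So
$\bar\cU=\ul K$ by proposition \ref{p:presK}.

Since $\ul K$ is projective, its identity lifts to a map of systems $\ul K\to\cU$. Extend this
linearly to $\sigma:\ul{K\otimes A_k}\to\cU$. The map $\sigma$ is surjective modulo scalars of
positive weight, and so is surjective by induction on the weight. The composite $\phi\sigma$ is
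induced by a section of $\eps$, so it is an isomorphism by proposition \ref{p:basic}. Therefore
$\phi$ is an isomorphism.
\end{proof}

\begin{cor}\label{c:half}
If $2$ is invertible in $R$, then $X_k$ splits multiplicatively over $R$.
\end{cor}
\begin{proof}
Over the base $\Z$, the map $\eps$ becomes bijective in degrees at most $1$ once $2$ is inverted in
the coefficients, and squares of odd classes vanish. Proposition \ref{p:presK} then gives a map of
ring systems $\ul K\to\ul{C(X)[1/2]}$, which defines a multiplicative section.
\end{proof}

\begin{cor}\label{c:modp}
Let $x_1,\dots,x_m\in\Gamma(p)$ lift a homogeneous basis of $H_1(K/p)$ over $CH^*(X)/p$. As a
graded-commutative algebra,
\[ H^{*,*}(X_k;\F_p)=\bigl(\M_{\F_p}\otimes CH^*(X)\bigr)[x_1,\dots,x_m]/I. \]
The ideal $I$ is generated by the $x_i^2$ for odd $p$, and by the
$x_i^2-\{-1\}x_i'-\tau\beta x_i'$ for $p=2$.
\end{cor}
\begin{proof}
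The relations hold, and they make the square-free monomials span the right-hand side. These
monomials are a basis of the left-hand side over $\M_{\F_p}\otimes CH^*(X)$, by propositions
\ref{p:basic} and \ref{p:pages}.
\end{proof}

For the operations we use a theorem of Bachmann and Hopkins \cite{BH}. Over any base,
$H\F_p\wedge H\F_p$ is the free $H\F_p$-module on the usual monomials in the $\tau_i$ and $\xi_i$.
So the reduced powers $P^i$ are defined over $\Z$ and commute with base change. This theorem is used
nowhere else in the paper. Put $P=\sum P^i$. On $D/p=H^*(Y(\mathbb C);\F_p)$ it is the classical total
reduced power, and this gives its action on the quotient $CH^*(X)/p$.

\begin{theorem}\label{t:ops}
Let $X$ be of Stiefel type. Over any field, the operations on the generators $x\in\Gamma(p)$ are as
follows. The Bockstein of $x$ is the Bockstein of $\eps x$ in $K$. For odd $p$, under the
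identification $\Gamma(p)=H_1(K/p)$,
\[ P\Bigl[\sum\alpha_iu_i\Bigr]=\Bigl[\sum P(\alpha_i)(1+t_i^{p-1})u_i\Bigr]. \]
For $p=2$, under the identification $\Gamma(2)=V$, the motivic square $Sq^{2i}$ is the topological
square $Sq^i$ of $X(\R)$.
\end{theorem}
\begin{proof}
The first claim holds because $\eps$ is bijective in degree $0$. The $P^i$ are defined over $\Z$, so
they preserve $\Gamma(p)$, and it suffices to compute them there. For $p=2$ use lemma \ref{l:re} and
proposition \ref{p:gamma}. For odd $p$, by \eqref{e:delta} it suffices to compute
$\delta Px=P\delta x$. This lies in $\pi_0(C(Y,X)/p)$, which is the same over $\Z$ and over $\Q$. The
Cartan formula and $P\hat t_i=\hat t_i+\hat t_i^{\,p}=(1+t_i^{p-1})\hat t_i$ give the result.
\end{proof}

With corollary \ref{c:modp} and the Cartan formula, this determines all the reduced powers. It also
shows that $x'=Sq^{2d-2}\bar x$ when $x$ has weight $d$.

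We give two examples. Classes whose index exceeds $n$ are understood to be zero. For $\GL_n$, the
homology of $K$ is exterior on classes $\rho_1,\dots,\rho_n$, which correspond to the elementary
symmetric polynomials $c_i(t)$. We may take $\re(\rho_i)$ to be the suspension
$v_i\in H^{i-1}(O(n);\F_2)$ of the $i$th Stiefel--Whitney class. Classically $v_i^2=v_{2i-1}$ and
$Sq^jv_i=\binom{i-1}{j}v_{i+j}$. So $\rho_i^2=\beta(\tau\rho_{2i-1})=\{-1\}\rho_{2i-1}$, as in
\cite{Wil}.

For $\SO_{2n+1}$ one has $c_i(t)=2y_i$ in $D$, and $D/2=\F_2[t,y]/(c_i(t),\,y_i^2-y_{2i})$. The maximal
compact subgroup of the real points is $S(O(n+1)\times O(n))$. Its projection to $O(n)$ is
equivariant for $T(\Z)=\{\pm1\}^n$, so the pullback of $v_i$ lies in $V$. It defines a class $x_i$
with $\beta x_i=y_i$. Over every field we obtain
\[ H^{*,*}(\SO_{2n+1};\F_2)=\frac{\M_{\F_2}[x_1,\dots,x_n,y_1,\dots,y_n]}
   {(y_i^2-y_{2i},\ x_i^2-\{-1\}x_{2i-1}-\tau y_{2i-1})}, \]
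and $Sq^{2j}x_i=\binom{i-1}{j}x_{i+j}$.

\section{Arbitrary Torus Bundles}

We now drop the hypothesis that $X$ is of Stiefel type. The free $E_\infty$-algebra on a class $y$ of
degree $0$ is $\bigoplus_nC_*(B\Sigma_n)\,y^n$. For $p=2,3$, let $e_p(y)$ be the operation defined by a
generator of $H_{2p-3}(\Sigma_p;\Z[\frac1{p-1}])=\Z/p$. Thus $e_2(y)=y\cup_1y$.

We begin with sufficient conditions for splitting. The method is a form of Munkholm's use of strongly
homotopy commutative algebras \cite{Mun}; see \cite{Fra} for products. Let $\mathcal A$ be the
$\infty$-category of weight-graded associative $R$-algebras. Let $h_1\mathcal A$ be its homotopy
category and $h_2\mathcal A$ its homotopy $(2,1)$-category. An $E_\infty$-algebra defines a commutative
algebra object in each.

\begin{lemma}\label{l:lift}
Let $O$ be a polynomial $R$-algebra on finitely many generators of degree $0$ and positive weight,
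and let $B$ be a graded $E_\infty$-algebra over $R$. Let $c=1$, or let $c=2$ and $6\in R^\times$.
\begin{enumerate}
\item Two morphisms $O\to B$ in $\CAlg(h_c\mathcal A)$ that agree on $\pi_0$ are equivalent.
\item A graded algebra map $O\to\pi_0B$ lifts to such a morphism, provided in the case $c=1$ that
$e_2$ vanishes on the images of the generators.
\end{enumerate}
\end{lemma}
\begin{proof}
The tensor product is the coproduct of commutative algebra objects \cite[3.2.4.7]{Lur}, so we may
take $O=R[x]$. This is a free associative algebra, so the underlying map $\phi$ is determined by a
class $y\in\pi_0B$. That proves (1) for $c=1$.

The algebra $R[x_1,\dots,x_n]$ has a free model, the cobar construction on an exterior coalgebra,
whose generators have polynomial degree at most $n$. For $n=2$ they are $x_1,x_2,z$, with
$dz=[x_1,x_2]$. Let $\mu$ denote multiplication. When $B$ is the free $E_\infty$-algebra on $y$ over
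$\Z$, the maps $\mu(\phi\otimes\phi)$ and $\phi\mu$ agree on $x_1$ and $x_2$. On $z$ they differ by an
element of $H_1(\Sigma_2)$, that is, by a multiple of $e_2(y)$. This proves (2) for $c=1$.

For $c=2$, a morphism consists of $\phi$ and a homotopy $\mu(\phi\otimes\phi)\simeq\phi\mu$, subject to
unit, symmetry and associativity conditions. These involve only the spaces
$\Map(R[x_1,\dots,x_n],B)$ with $n\le3$. To prove (2) we may take $B$ free on $y$. As $6$ is
invertible, $B\to R[y]$ is an equivalence in polynomial degrees at most $3$. So these mapping spaces
agree with those for the target $R[y]$, where the morphism exists.

For (1), two such homotopies differ by a loop $\gamma\in\pi_1(\Map(R[x_1,x_2],B),\phi\mu)$. By the unit
condition, $\gamma$ restricts trivially to $R[x_1]$ and $R[x_2]$. By symmetry, it is fixed by the
exchange of $x_1$ and $x_2$. The loops that restrict trivially come from the cell $z$. They form a
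$\Z[1/2]$-module, which is a quotient of a weight component of $\pi_2B$. The exchange sends $z$ to
$-z$, so it acts on this module by $-1$. Hence $\gamma$ is trivial.
\end{proof}

\begin{prop}\label{p:suff}
Let $X$ be any torus bundle. If $\{-1\}=0$ in $k^\times\otimes R$, then $X_k$ splits over $R$. If
$6\in R^\times$, it splits multiplicatively.
\end{prop}
\begin{proof}
Take $c=1$ in the first case and $c=2$ in the second. By lemma \ref{l:ci}, write
$D=\Z[y_1,\dots,y_n]/(f_1,\dots,f_n)$ with $f$ regular. Put $O=R[y_1,\dots,y_n]$ and
$O'=R[Z_1,\dots,Z_n,t_1,\dots,t_l]$. Map $O'$ to $O$ by sending $Z_j$ to $f_j$, and $t_i$ to a lift of
its class in $D$.

Over $\Z$, every element of $\pi_1C(Y)$ or $\pi_1C(BT)$ is a multiple of $\{-1\}$. So $e_2(y_i)$ and
$e_2(t_i)$ vanish over $k$ with coefficients in $R$. Lemma \ref{l:lift} now gives a commutative
diagram in $\CAlg(h_c\mathcal A)$,
\[ \begin{array}{ccccc}
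 O&\longleftarrow&O'&\longrightarrow&R\\
 \downarrow&&\downarrow&&\downarrow\\
 C(Y_k)\otimes R&\longleftarrow&C(BT_k)\otimes R&\longrightarrow&A_k\otimes R,
\end{array} \]
whose middle arrow sends $Z_j$ to $0$ and $t_i$ to $t_i$.

A row has no composable arrows, so the diagram lifts to a map of rows in $\mathcal A$. Taking relative
tensor products gives $s:O\otimes_{O'}R\to C(X_k)\otimes R$. After composition with $\eps$, both rows
consist of ordinary rings. Hence $\eps s$ is the evident map $O\otimes_{O'}R\to K\otimes R$, which is
an equivalence because $f$ is regular.

When $c=2$, the vertical maps come with homotopies of multiplicativity, and these are compatible up to
homotopy with the two squares. This is exactly a homotopy between the two maps from the tensor square
of the upper row to the lower row. The relative tensor product is a monoidal functor of the row, so
$s$ is multiplicative.
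\end{proof}

To show that these conditions are needed, we use universal examples. Let $f_\mu$ be quadratic forms
in variables $y_i$ of degree $0$ and weight $1$. Let $U$ be the Barratt--Eccles algebra freely
generated by the $y_i$ and by elements $x_\mu$ of degree $1$, with $dx_\mu=f_\mu$; here we fix an order
for the factors in each monomial. It maps to the Koszul complex $L=\Z[y]\otimes\Lambda(x)$. Any map
from $U$ to a commutative differential graded algebra in which odd elements have square zero factors
through $L$. Divisor classes on $X$ that satisfy the equations $f_\mu=0$ give a map $U\to C(X)$.

\begin{lemma}\label{l:ep}
Let $p$ be $2$ or $3$, and invert $p-1$.
\begin{enumerate}
\item The fibre of $U\to L$ is $(2p-3)$-connective. Its $\pi_{2p-3}$ is generated over $\Z[y]$ by the
$e_p(y_i)$.
\item For a divisor class $t$ we have $e_2(t)=\{-1\}t$. Over $\Q$ we have $e_3(t)=\nu t$, where $\nu$
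generates $H^{1,2}(\Q;\Z[1/2])=\Z/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter by the number $n$ of factors $x_\mu$. For $n=0$ we get a sum of chain complexes of products of
symmetric groups. Their lowest reduced homology is in degree $2p-3$, and comes from subgroups
$\Sigma_p$. The $n$th layer is the tensor product of the zeroth with
$(\bigoplus\Z x_\mu)^{\otimes n}_{h\Sigma_n}$. The map from this second factor to $\Lambda^n(x)$ is an
equivalence for $n<p$. In general it is surjective on $\pi_n$, and bijective there if $p=3$. So for
$n\ge1$ the fibre on the $n$th layer is $(2p-2)$-connective. This proves (1).

For (2), work on $B\G_m$. The class $e_p(t)$ is the Bockstein of the class $e'_p(t)$ defined by a
generator of $H_{2p-2}(\Sigma_p;\F_p)$. The latter lies in
$\tilde H^{2,p}(B\G_m;\F_p)=H^{0,p-1}(k;\F_p)\,t$. Its complex realization is $\pm P^0t$, so
$e'_p(t)=\theta t$ with $\theta\ne0$ when $k$ is $\Z$ or $\Q$. For $p=2$ and $k=\Z$ this forces
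$\theta=\tau$. For $p=3$, the Bockstein maps $H^{0,2}(\Q;\F_3)=\F_3$ onto the $3$-torsion of
$H^{1,2}(\Q;\Z)=\Z/24$; see \cite[Chapter VI]{Wei} for these groups.
\end{proof}

Let $U_0\to L_0$ be the example with variables $y,m_1,m_2,m_3$ and $dx_i=ym_i$. In $L_0$ consider the
cycles
\[ z_0=m_1x_2x_3+m_2x_3x_1+m_3x_1x_2,\qquad w_0=m_3x_2-m_2x_3. \]

\begin{lemma}\label{l:mono}
The class of $z_0$ does not lift to $\pi_2U_0$. After inverting $2$, the classes of $z_0$ and $w_0$
lift uniquely, and the product of the lifts is nonzero.
\end{lemma}
\begin{proof}
Let $M$ be the complex $\bigoplus\Z x_i\to\Z y$ with $dx_i=y$. Its homology $W$ has the basis
$a=x_1-x_2$, $b=x_2-x_3$. Setting $m_i=1$ maps $U_0$ to $\bigoplus_n(M^{\otimes n})_{h\Sigma_n}$. For
$n=2,3$, let $N_n\subset M^{\otimes n}$ be spanned by all words other than the three $x_i^{\otimes n}$.
Give $x_i$ the multidegree of $ym_i$. The parts of $U_0$ having the multidegrees of $z_0$ and $z_0w_0$
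map into $(N_2)_{h\Sigma_2}$ and $(N_3)_{h\Sigma_3}$ respectively.

Taking the coefficients of the $x_i^{\otimes n}$ defines a surjection $W^{\otimes n}\to\Z^3$. The
homology of $N_n$ is its kernel $J_n$, placed in degree $n$. The group $J_2$ is generated by
$h=a\otimes b-b\otimes a$, whose image in $\Lambda^2(x)$ is $2(x_2x_3+x_3x_1+x_1x_2)$. So $z_0$ does not
lift.

Now invert $2$. The lifts exist and are unique by lemma \ref{l:ep}. Their product maps to
$\frac12h\otimes b\in(J_3)_{\Sigma_3}$. The group $\Sigma_3$ acts on $\Z[1/2]^3$ by the sign, so there
is an exact sequence
\[ H_1(\Sigma_3;W^{\otimes3})\longrightarrow\F_3^3\xrightarrow{\ \partial\ }(J_3)_{\Sigma_3}. \]
As a module over the cyclic subgroup of order $3$, $W^{\otimes3}$ is the sum of a free module and the
span of $a^{\otimes3}$ and $b^{\otimes3}$. So the image of the first map consists of vectors with
coordinate sum zero. For a $3$-cycle $\sigma$ we have $h\otimes b=(\sigma-1)(b\otimes a\otimes b)$, and
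$b\otimes a\otimes b$ maps to $(0,-1,0)$. Hence $h\otimes b=\pm\partial(0,1,0)\ne0$.
\end{proof}

\begin{lemma}\label{l:real}
Let $\xi_\mu$ be finitely many virtual representations of a split torus $T_0$, and let $N\ge1$. There
are a torus bundle $X$ and a ring map
\[ CH^*(BT_0)/(c_i(\xi_\mu):i\ge1)\longrightarrow CH^*(X) \]
that is split injective, as a map of groups, in codimensions at most $N$.
\end{lemma}
\begin{proof}
Write $\xi_\mu=W_\mu-W'_\mu$ with $W_\mu$ faithful, and let $Q_\mu$ be free of rank $N$. Embed
$H=T_0\times\prod\GL(Q_\mu)$ in
\[ G=\prod_\mu\GL(W_\mu\oplus Q_\mu)\times\GL(W'_\mu\oplus Q_\mu). \]
Let $T_H$ be the diagonal torus of $H$. Then $X=G/T_H$ is a torus bundle over $G/B$. Its Chow ring is
the quotient of $CH^*(BT_H)$ by the relations $c(W_\mu)c(Q_\mu)=1=c(W'_\mu)c(Q_\mu)$. This is free, on a
basis containing $1$, over the corresponding quotient of $CH^*(BH)$. In codimensions at most $N$, the
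relations in the latter ring eliminate the $c_i(Q_\mu)$ and impose $c(W_\mu)=c(W'_\mu)$.
\end{proof}

\begin{prop}\label{p:two}
There are a torus bundle $X$, a class $\omega\in CH^4(X)$ and a homomorphism $\ell:CH^4(X)\to\Z$ such
that $\ell(\omega)=1$ and $\{-1\}\omega=0$.
\end{prop}
\begin{proof}
Take variables $a_i,b_i$ for $1\le i\le4$. Let $I$ be the ideal generated by $a_1^2$, the $a_ib_i$ and
the $(a_i-a_j)(b_i+b_j)$. Equivalently, $I$ is generated by $a_1^2$, the $a_ib_i$ and the
$f_{ij}=a_ib_j-b_ia_j$. If characters $\chi,\chi'$ have first Chern classes $s,s'$, the Chern classes
of $(\chi-1)(\chi'-1)$ generate the ideal $(ss')$. So lemma \ref{l:real} gives an $X$ for which
$(\Z[a,b]/I)_4$ is a summand of $CH^4(X)$. Let $\ell$ be the sum of the coefficients of the four
monomials $b_i\prod_{j\ne i}a_j$. It vanishes on $I$, and so extends to $CH^4(X)$.

Form $U$ with $dx_a=a_1^2$, $dx_b=a_1b_1$ and $dx_{ij}=f_{ij}$, where $x_{ji}=-x_{ij}$. In $L$ put
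\[ z=\sum\bigl((a_1x_{1h}+a_hx_b-b_hx_a)\,x_{ij}+a_hx_{1i}x_{1j}\bigr), \]
summed over the cyclic permutations $(h,i,j)$ of $(2,3,4)$. This is a cycle: the inner parenthesis is
one, and
\[ \textstyle\sum a_hf_{ij}=\sum b_hf_{ij}=0,\qquad a_if_{1j}-a_jf_{1i}=a_1f_{ij}. \]
Everything is graded by the multiplicities of the four indices and of the two letters. For $z$ these
are $(2,1,1,1)$ and $(3,2)$. By lemma \ref{l:ep}, the boundary of $z$ in the fibre of $U\to L$ therefore
has the form
\[ g\,e_2(a_1)+c\,a_2a_3a_4\,e_2(b_1), \]
where $c\in\Z$ and $g$ is quadratic in the $b_i$.

Map $U$ to $U_0$ by $b_1\mapsto-y$, and by $a_i\mapsto m_{i-1}$ and $x_{1i}\mapsto x_{i-1}$ for $i\ge2$.
Send the other generators to zero. Then $z\mapsto z_0$, so $c$ is odd by lemma \ref{l:mono}. The
boundary of $z$ vanishes in $\pi_1U$, and hence in $\pi_1C(X)$. By lemma \ref{l:ep} we may take
$\omega=a_1g+b_1a_2a_3a_4$.
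\end{proof}

\begin{prop}\label{p:three}
There are a torus bundle $X$ and classes $\tilde z,\tilde w$ of degrees $2$ and $1$ in
$\pi_*C(X_\Q)[1/2]$ such that $\tilde z\tilde w=\nu\omega$, where $\omega$ is nonzero in $CH^6(X)/3$.
\end{prop}
\begin{proof}
Let $(s_{ij})$ be a generic alternating $5\times5$ matrix. Let $f_i$ be $(-1)^{i+1}$ times the Pfaffian
that omits the index $i$, so that $\sum_js_{ij}f_j=0$. Form $U$ with $dx_i=f_i$, and invert $2$. The
cycles
\[ z=\sum_{i<j}s_{ij}x_ix_j,\qquad w=\sum_js_{1j}x_j \]
satisfy $zw=\pm d(x_2x_3x_4x_5)$ in $L$. By lemma \ref{l:ep} they lift uniquely to $\pi_*U$, and the
lifts satisfy $\tilde z\tilde w=\sum_{i<j}g_{ij}\,e_3(s_{ij})$.

Grade by the multiplicities of the five indices. The product has multidegree $(4,3,3,3,3)$, and we take
the $g_{ij}$ homogeneous. This forces $g_{45}=c\,s_{12}^2s_{13}^2s_{23}$ for a scalar $c$. Map $U$ to
$U_0$ by $(s_{45},s_{23},s_{13},s_{12})\mapsto(y,m_1,-m_2,m_3)$, keeping $x_1,x_2,x_3$ and sending the
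other generators to zero. Then $z\mapsto z_0$ and $w\mapsto w_0$. All terms of the sum other than that
of $s_{45}$ go to zero; for $i,j\le3$ this follows from the multidegree of $g_{ij}$. So $c$ is prime
to $3$, by lemma \ref{l:mono}.

Let $\chi_{ij}$ be a character with first Chern class $s_{ij}$. Let $\xi_i$ be the result of
substituting $\chi_{jh}-\chi_{jh}^{-1}$ for $s_{jh}$ in $f_i$. Modulo the cubes of the variables we have
$\operatorname{ch}\xi_i=4f_i$, and so $c(\xi_i)=\exp(-4f_i)$. Apply lemma \ref{l:real} with $N=6$. Since
$c_2(\xi_i)=-4f_i$, there is a map $U\to C(X_\Q)[1/2]$. In the target,
$\tilde z\tilde w=\nu\omega$ with $\omega=\sum g_{ij}s_{ij}$.

It remains to show that $\omega$ is nonzero modulo $3$, the cubes, the $f_i$ and the $c_6(\xi_i)$. Modulo
cubes, $c_6(\xi_i)$ has the multidegree of $f_i^3$. So this quotient is multigraded, and the
$c_6(\xi_i)$ play no part in multidegree $(4,3,3,1,1)$. The component of $\omega$ in that multidegree
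is $c\,s_{45}s_{12}^2s_{13}^2s_{23}$. It is nonzero in the Pl\"ucker ring $\F_3[s]/(f)$, which is a
domain, and it changes sign when the indices $4$ and $5$ are exchanged. The only monomials of this
multidegree that are divisible by a cube are $s_{12}^3s_{13}s_{34}s_{35}$ and
$s_{13}^3s_{12}s_{24}s_{25}$. Both are fixed by the exchange, so the component is not in their span.
\end{proof}

\begin{theorem}\label{t:general}
Let $k$ be a field and $R$ a commutative ring.
\begin{enumerate}
\item All torus bundles $X_k$ split over $R$ if and only if $\{-1\}=0$ in $k^\times\otimes R$.
\item If $6\in R^\times$, they all split multiplicatively over $R$. For $k=\Q$ the converse holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is proposition \ref{p:suff}. Suppose the bundle of proposition \ref{p:two} splits. Then the
product map $CH^*(X)\otimes k^\times\otimes R\to\pi_1(C(X_k)\otimes R)$ is injective. So
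$\omega\otimes\{-1\}=0$, and applying $\ell$ gives $\{-1\}=0$. For $k=\Q$ this says that $2\in R^\times$.

Now let $k=\Q$. Suppose that $3\notin R^\times$, and that the bundle of proposition \ref{p:three} has a
multiplicative section $s$. Passing to a quotient of $R$, we may assume that $R$ is a field of
characteristic $3$. Then $H^{*,*}(X_\Q;R)$ is a free $\M_R$-module, with $\omega$ as a basis element.

Let $J\subset\M_R$ be the ideal generated by $\Q^\times$. As $H^{0,1}(\Q;R)=0$, this ideal contains all
classes of degrees $1$ and $2$, and does not contain $\nu$. Modulo $J$ we therefore have
$\tilde z\equiv s\eps\tilde z$ and $\tilde w\equiv s\eps\tilde w$. Hence
\[ \nu\omega=\tilde z\tilde w\equiv s\eps(\tilde z\tilde w)=s\eps(\nu\omega)=0, \]
which is a contradiction.
\end{proof}

In particular, the hypothesis of Stiefel type cannot be omitted from theorem \ref{t:split}, nor from
corollary \ref{c:half}.

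\end{document}
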